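\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\gate}{gate}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\Bot}{bot}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\newcommand{\sq}{\mathbin{\square}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}

\title{CAT(0) structure of mediangle graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chepoi, Genevois, and Knauer proved that every mediangle graph $G$ is the 1-skeleton of a contractible cell complex $X(G)$. We show that $X(G)$ can be subdivided into a CAT(0) cube complex, invariantly under any group of automorphisms that fixes a point. The hypothesis on the group cannot be dropped: we construct a mediangle graph $G$ with a free cocompact group action such that no subgroup of finite index preserves any CAT(0) metric on $X(G)$. Thus Genevois's question on CAT(0) metrics has a positive answer, while its equivariant form has a negative one. We also prove the downward cell property, and the fixed cell property for finite solvable groups.
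\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Avant-propos}

The mediangle graphs of Genevois \cite{Ge1,Ge2} include median graphs, quasi-median graphs, hypercellular graphs, and Cayley graphs of Coxeter systems. The graphs of these four families are 1-skeleta of CAT(0) polyhedral complexes. For median and quasi-median graphs see \cite{Ch,QM}. For Coxeter graphs this is Moussong's theorem \cite[Chapter 12]{Davis}, from which Marc \cite{Marc} recently deduced the case of hypercellular graphs and of gated amalgams of finite Coxeter graphs.

Genevois asked whether every mediangle graph carries a contractible cell structure, and whether it carries a CAT(0) one \cite[Question 7.1]{Ge1}. The first part was settled by Chepoi, Genevois, and Knauer \cite[Theorem 1]{CGK}. They fill the gated-antipodal subgraphs of a mediangle graph $G$ by products of simplices and simplicial oriented matroids, and prove that the resulting complex $X(G)$ is contractible. The second part was left open in \cite{CGK}, and it comes up again in the work of Dos Santos, Hohlweg, and Trufanov \cite{DHT}. One difficulty is that simplicial oriented matroids need not be realizable, so the cells have no evident Euclidean shape.

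\subsection{Main results}

The closed cells of the regular CW complex $X(G)$ will be called \emph{faces}. A \emph{cubical subdivision} of $X(G)$ is a cube complex structure on the same topological space in which every face is a finite subcomplex. Our first result replaces ``contractible'' by ``CAT(0)'' in the theorem of \cite{CGK}.

\begin{theorem}{\sf (Mediangle graphs have CAT(0) cell complexes)}\label{t:cat0}
For every mediangle graph $G$, the complex $X(G)$ has a cubical subdivision which is a CAT(0) cube complex. If a group $\Gamma\le\Aut(G)$ fixes a point of $X(G)$, then the subdivision can be chosen so that $\Gamma$ acts on it by cubical automorphisms.
\end{theorem}

Nothing is assumed about the cardinality, degrees, or cliques of $G$, or about the dimension and realizability of its cells. The metric depends on a base point, and we do not claim that it makes the faces convex. In the four families above the metric is canonical, and one would like the same in general, since groups acting properly and cocompactly on mediangle graphs would then be CAT(0) groups. We show that there is no canonical metric, even if all cells are Coxeter polytopes and arbitrary metrics are allowed.

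\begin{theorem}{\sf (There is no invariant CAT(0) metric in general)}\label{t:counter}
There exist a bipartite mediangle graph $G$ of bounded degree and a group $\Pi$ acting freely and cocompactly on $X(G)$ such that:
\begin{itemize}
\item[(i)] the maximal faces of $X(G)$ are squares, 3-cubes, and hexagonal prisms;
\item[(ii)] no CAT(0) metric inducing the topology of $X(G)$ is invariant under a finite index subgroup of $\Pi$.
\end{itemize}
In particular, $X(G)$ has no $\Aut(G)$-invariant CAT(0) metric.
\end{theorem}

Some consequences of an invariant CAT(0) metric nevertheless hold. The next result partially answers \cite[Question 7.2]{Ge1} and \cite[Question 4]{CGK}.

\begin{theorem}{\sf (Fixed points)}\label{t:fixed}
Let $G$ be a mediangle graph and $\Gamma\le\Aut(G)$. The fixed point set of $\Gamma$ in $X(G)$ is empty or contractible. It is nonempty if $\Gamma$ has a finite orbit of vertices and all finite quotients of $\Gamma$ are solvable.
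\end{theorem}

\begin{corollary}\label{c:EG}
Let $\Gamma$ act on a mediangle graph $G$ with finite vertex stabilizers. If the finite subgroups of $\Gamma$ are solvable, then $X(G)$ is a classifying space for proper actions of $\Gamma$.
\end{corollary}

We were not able to remove the solvability assumption; see Section~\ref{s:final}. Theorems~\ref{t:cat0} and~\ref{t:fixed} rest on the following answer to \cite[Question 3]{CGK}. It extends results of Mulder \cite{Mu} for median graphs and of Chepoi, Knauer, and Marc \cite{CKM} for hypercellular graphs.

\begin{theorem}{\sf (The downward cell property)}\label{t:down}
Let $u,v$ be vertices of a mediangle graph and $S$ a set of neighbors of $v$ in the interval $[v,u]$. Then there is a face $F\subseteq[v,u]$ containing $v$ in which the set of neighbors of $v$ is exactly $S$.
\end{theorem}

\subsection{A few words about the proofs}

The face in Theorem~\ref{t:down} is the interval between $v$ and the join of $S$. We prove this by a lattice argument in the spirit of those used for simplicial arrangements \cite{BEZ,De}. It follows that the distance to a base face behaves on every face like a linear function on a simple polytope. This gives an equivariant collapse of the barycentric subdivision of $X(G)$ (Proposition~\ref{p:collapse}); compare the use of distance functions in \cite{AB}. The passage from collapses to cubulations is an idea of Adiprasito and Funar \cite[Theorem 2]{AF}, who proved that finite-dimensional collapsible complexes are PL homeomorphic to CAT(0) cube complexes. We need an equivariant version without restriction on the dimension, and we prove it directly (Proposition~\ref{p:cubulate}).

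For Theorem~\ref{t:counter} we start from a square and two hexagons around a vertex. If these polygons were regular, the total angle at the vertex would be $11\pi/6$. We attach tori and twisted products so that, in any invariant CAT(0) metric, this angle is at least $2\pi$ at every copy of the vertex and at most $11\pi/6$ on average.

\section{Preliminaries}

\subsection{Graphs}

Graphs are simple and connected, and may be infinite. We identify induced subgraphs with their vertex sets. The interval $[u,v]$ is the union of the geodesics from $u$ to $v$, and $x\preceq_u y$ means $x\in[u,y]$. A subgraph $A$ is \emph{convex} if it contains $[u,v]$ whenever $u,v\in A$. It is \emph{gated} if every vertex $x$ has a \emph{gate} $\gate_A(x)\in A$ lying in $[x,a]$ for all $a\in A$. It is \emph{antipodal} if every $x\in A$ has an \emph{antipode} $\bar x$ with $A=[x,\bar x]$. Gate maps are non-expansive and send gated subgraphs to gated subgraphs \cite{DS}. We write $\widehat A$ for the smallest gated subgraph containing $A$. The convex subgraphs of a Cartesian product $G_1\sq G_2$ are the products of convex subgraphs of the factors.

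\subsection{Mediangle graphs}

\begin{definition}[\cite{Ge1}]
A graph is \emph{mediangle} if it has no induced $K_4$ minus an edge, any two distinct convex even cycles share at most one edge, and the following hold for every vertex $u$.
\begin{description}
\item[(Triangle Condition)] Adjacent vertices $x,y$ equidistant from $u$ have a common neighbor in $[x,u]\cap[y,u]$.
\item[(Cycle Condition)] If $x\ne y$ are neighbors of $z$ in $[z,u]$, then the edges $zx,zy$ lie on a convex even cycle in which the antipode of $z$ belongs to $[x,u]\cap[y,u]$.
\end{description}
\end{definition}

The cycle in the Cycle Condition lies in $[z,u]$ and is determined by the edges $zx,zy$. Convex subgraphs of mediangle graphs are mediangle.

The \emph{hyperplanes} are the classes of the equivalence relation on edges generated by lying in a common triangle and by being opposite in a convex even cycle. The \emph{sectors} of a hyperplane $J$ are the components left when its edges are deleted, and $v_J$ denotes the sector containing $v$. We say that $J$ \emph{separates} $u$ and $v$ if $u_J\neq v_J$, and that it \emph{crosses} a subgraph if that subgraph has an edge in $J$. A hyperplane is \emph{thin} if it has two sectors and \emph{thick} otherwise. The ends of the edges of $J$ induce a subgraph $N(J)$, whose intersections with the sectors are the \emph{fibers} of $J$. Cliques are maximal complete subgraphs. We use the following known facts about a mediangle graph $G$.

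\begin{itemize}
\item[(M1)] Sectors are convex, and each clique of $J$ has exactly one vertex in each sector of $J$. A path is a geodesic if and only if it crosses no hyperplane twice, and $d(u,v)$ is the number of hyperplanes separating $u$ and $v$ \cite[Theorem 3.9]{Ge1}.
\item[(M2)] A connected subgraph is gated if and only if it contains every triangle of which it contains an edge, and every convex even cycle of which it contains two consecutive edges \cite[Lemma 5]{CGK}.
\item[(M3)] If $A$ is gated, no hyperplane crossing $A$ separates a vertex from its gate in $A$ \cite[Lemma 6]{CGK}.
\item[(M4)] If $J$ is thick, then $N(J)$ and the sectors and fibers of $J$ are gated. For a clique $K$ and a fiber $E$ of $J$, the gate maps identify $N(J)$ with $K\sq E$ \cite[Proposition 1 and Lemmas 9, 10]{CGK}.
\item[(M5)] If $G$ is bipartite, its convex cycles are gated and each order $\preceq_u$ is a meet semilattice \cite[Theorem 4 and Lemma 3]{CGK}.
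\end{itemize}
Facts (M2) and (M3), and parts of (M4) and (M5), originate in \cite{Ge1,Ge2}. By (M1), $x\in[u,v]$ if and only if $x_J\in\{u_J,v_J\}$ for all $J$. Hence intervals are finite, convex, and bipartite.

\subsection{The complex $X(G)$}

Two vertices of a convex subgraph $A$ are \emph{opposite} in $A$ if every hyperplane crossing $A$ separates them. A \emph{cell} (a gated-antipodal subgraph in \cite{CGK}) is a gated subgraph $A$ in which every vertex has an opposite. By (M3), $A$ is then the gated hull of any two opposite vertices, as required in \cite{CGK}. By \cite[Theorem 3]{CGK}, a cell is a product $K_1\sq\cdots\sq K_k\sq H$ of cliques and of the tope graph $H$ of a simplicial oriented matroid. The graph $H$ is finite, regular, bipartite, and antipodal.

In $X(G)$ this cell is filled by the product of the simplices on the $K_i$ and of the ball whose faces are the antipodal subgraphs of $H$. Thus the \emph{faces}, which we identify with their 1-skeleta, are the subgraphs $L_1\sq\cdots\sq L_k\sq H'$ of cells, where $L_i\subseteq K_i$ is finite and nonempty and $H'\subseteq H$ is antipodal. In the bipartite case, faces and cells are the same.

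For a set $\cF$ of faces, $\Delta(\cF)$ denotes the simplicial complex of finite chains of $(\cF,\subseteq)$. If $\cF$ consists of all faces, $\Delta(\cF)$ is the barycentric subdivision of $X(G)$, and $\Aut(G)$ acts on $X(G)$ through its simplicial action on $\Delta(\cF)$. This action is \emph{admissible}: the stabilizer of a simplex fixes it pointwise. In particular, a group fixes a point of $X(G)$ if and only if it stabilizes a face.

We refer to \cite{BH} for CAT(0) spaces. A cube complex of any dimension is CAT(0) if and only if it is simply connected and its vertex links are flag simplicial complexes; see \cite{Leary} for this form of Gromov's criterion.

\section{Faces of mediangle graphs}

In this section $G$ is a mediangle graph. We characterize its faces, prove Theorem~\ref{t:down}, and use it to partition the poset of faces into intervals.

\subsection{Recognizing faces}

\begin{lemma}\label{l:face}
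A finite convex subgraph $F$ is a face if and only if each of its vertices has an opposite in $F$. In this case $\widehat F$ is a cell crossed by the same hyperplanes as $F$, and
\[
\widehat F=K_1\sq\cdots\sq K_k\sq H,\qquad F=L_1\sq\cdots\sq L_k\sq H,
\]
where the $K_i$ are cliques with at least three vertices, $|L_i|\ge2$, and $H$ is antipodal and crossed only by thin hyperplanes.
\end{lemma}

\begin{proof}
In a face, opposites are found factor by factor. Conversely, suppose that all vertices of $F$ have opposites. We use induction on the number of thick hyperplanes crossing $F$.

If there are none, then $F=[v,\bar v]$ for any opposite vertices $v,\bar v$, and no edge of $F$ lies in a triangle. By the Cycle Condition with respect to $\bar v$, the convex even cycle through any two edges of $F$ at $v$ lies in $F$. So $F$ is gated by (M2), and we take $H=F$.

Now let a thick hyperplane $J$ cross $F$. We assert that $F\subseteq N(J)$. Suppose that $a\in F\setminus N(J)$. A geodesic from $a$ to an opposite of $a$ crosses $J$, so it contains a vertex $p\in F\cap N(J)\cap a_J$. By (M3), some hyperplane $J'$ which does not cross $N(J)$ separates $a$ from $N(J)$. It separates $a$ from $p$, so it crosses both $F$ and the sector $a_J$. Let $p'$ be opposite to $p$ in $F$. Then $p'\notin a_J$, so the gate $q$ of $p'$ in $a_J$ lies in $N(J)$. Since $J'$ separates $p'$ from $p$, it separates $p'$ from $q$. This contradicts (M3).

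Thus $F=L\sq F'\subseteq K\sq E=N(J)$, where $E$ is a fiber meeting $F$ and $F'=F\cap E$. The hyperplanes crossing $F'$ are those crossing $F$, except $J$, and opposite vertices of $F$ project to opposite vertices of $F'$. By induction, $\widehat{F'}\subseteq E$ has the stated form. The subgraph $K\sq\widehat{F'}$ is gated in $N(J)$, hence in $G$, and it is a cell. It contains $F$ and is crossed by the same hyperplanes, so by (M3) it equals $\widehat F$.
\end{proof}

Note that all copies of $H$ in $\widehat F$ are gated in $G$.

\subsection{Proof of Theorem~\ref{t:down}}

We work in the finite bipartite mediangle graph $I=[v,u]$. By (M5), for $x\in I$, every subset of $I$ that has an upper bound for $\preceq_x$ has a join $\bigvee_x$. Call a pair $(x,y)$ \emph{tight} if $y=\bigvee_x R$ for some set $R$ of neighbors of $x$.

\begin{claim}\label{cl:max}
If $a$ is a neighbor of $x$ in $[x,y]\subseteq I$, then $D=\{z\in[x,y]:a\not\preceq_x z\}$ has a greatest element $y_a$ for $\preceq_x$.
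\end{claim}

Let $J$ be the hyperplane of $xa$, so that $D=[x,y]\cap x_J$. This is a finite lower set. By Newman's diamond lemma, it suffices to show that any two upper covers $z_1,z_2\in D$ of an element $z$ have an upper bound in $D$. The Cycle Condition gives a convex cycle $C\subseteq[z,y]$ through $z_1,z,z_2$, and the antipode $\bar z$ of $z$ in $C$ is above $z_1$ and $z_2$. The cycle $C$ is gated in $I$ and the gate of $x$ is $z$. So the gate $a'$ of $a$ is one of $z,z_1,z_2$, and it lies in $x_J$. Since $a'\in[a,\bar z]$ and $a_J$ is convex, $\bar z\notin a_J$. Hence $\bar z\in D$.

\begin{claim}\label{cl:atoms}
Let $y=\bigvee_xR$ for a set $R$ of neighbors of $x$. Then $R$ consists of all neighbors of $x$ in $[x,y]$, and $[a,y_a]=[x,y]$ for every $a\in R$.
\end{claim}

Let $a$ be a neighbor of $x$ in $[x,y]$. The element $y_a\ne y$ is an upper bound of $R\setminus\{a\}$, so $a\in R$. Any upper cover of $y_a$ in $[x,y]$ is above $a$, hence above all of $R$, and so equals $y$. Thus $y_ay$ is an edge of the hyperplane of $xa$, and (M1) gives $[a,y_a]=[x,y]$.

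\begin{claim}\label{cl:move}
If $(x,y)$ is tight and $a$ is a neighbor of $x$ in $[x,y]$, then there is a tight pair $(a,z)$ with $[a,z]=[x,y]$.
\end{claim}

Let $z$ be the join, for $\preceq_a$, of all neighbors of $a$ in $[a,y_a]=[x,y]$. Then $x\in[a,z]\subseteq[x,y]$, and Claim~\ref{cl:atoms} applied to $(a,z)$ gives $z'$ with $[x,z']=[a,z]$. Let $b\neq a$ be a neighbor of $x$ in $[x,y]$. The convex cycle $C$ through $a,x,b$ lies in $[x,y]$. Its two edges at $a$ therefore lie in $[a,z]$, and the Cycle Condition at $a$ shows that $C\subseteq[a,z]$. Hence all neighbors of $x$ in $[x,y]$ lie in $[x,z']$. So $y\preceq_xz'$, that is, $[x,y]\subseteq[a,z]$.

\medskip
Now let $F=[v,\bigvee_vS]$. Since $F$ is connected, Claim~\ref{cl:move} shows that it is antipodal. It is a face by Lemma~\ref{l:face}, and the neighbors of $v$ in $F$ form the set $S$ by Claim~\ref{cl:atoms}. This proves Theorem~\ref{t:down}. \qed

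\medskip
We will use the theorem in the following form.

\begin{proposition}\label{p:span}
Let $S$ be a finite set of neighbors of $v$, and suppose that some vertex $u$ is separated from $v$ by the hyperplanes of all edges $vs$, $s\in S$. Then there is a unique face $F(v,S)$ containing $v$ in which the set of neighbors of $v$ is $S$. It lies in every convex subgraph containing $S\cup\{u,v\}$, and in every face containing $S\cup\{v\}$.
\end{proposition}

\begin{proof}
By (M1), each clique through $v$ that meets $S$ contains one neighbor of $v$ in $[v,u]$. Apply Theorem~\ref{t:down} to these neighbors, and write the gated hull of the resulting face as $K_1\sq\cdots\sq K_k\sq H$ as in Lemma~\ref{l:face}, all factors passing through $v$. Replacing each $K_i$ by $\{v\}\cup(S\cap K_i)$ gives a face with the required neighbors.

Let $F=L_1\sq\cdots\sq L_k\sq H$ be any such face, with factors through $v$, and let $z=\gate_H(u)$. By (M3), the hyperplanes of all edges of $H$ at $v$ separate $v$ from $z$. So none of them separates $v$ from the antipode of $z$ in $H$, and this antipode must be $v$. Hence $H=[v,z]\subseteq[v,u]$. A convex subgraph containing $S\cup\{u,v\}$ thus contains all factors of $F$, and therefore $F$. If $F'$ is a face containing $S\cup\{v\}$, the same argument, with $u$ replaced by an opposite of $v$ in $F'$, gives $F\subseteq F'$. Uniqueness follows.
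\end{proof}

\subsection{The distance to a face}\label{s:distance}

Fix a face $B$ and set $f(v)=d(v,B)$. For a face $F$, let $\Top(F)$ and $\Bot(F)$ be the sets of vertices of $F$ at which $f|_F$ is maximal and minimal, respectively.

\begin{lemma}\label{l:count}
For every vertex $v$, the value $f(v)$ is the number of hyperplanes $J$ with $v_J\cap B=\varnothing$. Moreover, some $u\in B$ is separated from $v$ by all hyperplanes $J$ with $B\not\subseteq v_J$.
\end{lemma}

\begin{proof}
Write $B=L_1\sq\cdots\sq L_k\sq H$ as in Lemma~\ref{l:face}, and let $p=(p_1,\dots,p_k,p_H)$ be the gate of $v$ in $\widehat B$. Changing only the coordinates with $p_i\notin L_i$, we get a vertex $b\in B$. By (M3), each hyperplane $J$ separating $v$ from $b$ satisfies $v_J\cap B=\varnothing$. Conversely, each such hyperplane separates $v$ from all of $B$. This proves the first assertion. For the second, choose $u_i\in L_i\setminus\{p_i\}$ and $u_H=\overline{p_H}$.
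\end{proof}

\begin{lemma}\label{l:top}
For every face $F$, both $\Top(F)$ and $\Bot(F)$ are faces, the function $f-d(\cdot,\Bot(F))$ is constant on $F$, and each vertex of $F\setminus\Top(F)$ has a neighbor in $F$ at which $f$ is larger.
\end{lemma}

\begin{proof}
Write $F=L_1\sq\cdots\sq L_k\sq H$ as in Lemma~\ref{l:face}. By Lemma~\ref{l:count}, $f|_F$ is a constant plus a sum of functions on the factors, each counting the hyperplanes that cross this factor. So we may treat the factors separately. On the complete graph $L_i$ the function takes values in $\{0,1\}$ and the assertions are clear.

View $H$ as a gated subgraph, and let $H_0=\gate_H(\widehat B)$. This subgraph is gated. By (M3), opposite vertices of $\widehat B$ have opposite gates in $H_0$, so $H_0$ is a face. Let $J$ cross $H$. By (M3), a sector of $J$ meets $H_0$ if and only if it meets $\widehat B$. As $J$ is thin, this happens if and only if it meets $B$. By Lemma~\ref{l:count} applied to $H_0$, our function on $H$ is therefore $d(\cdot,H_0)$. The antipodal map is an automorphism of $H$, so it sends $H_0$ to a face $\overline{H_0}$. For $x\in H$, the sum $d(x,H_0)+d(x,\overline{H_0})$ is the number of hyperplanes that cross $H$ but not $H_0$. Hence the function is maximal exactly on $\overline{H_0}$, and it increases along shortest paths to $\overline{H_0}$.
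\end{proof}

Call a face $T$ \emph{level} if $f$ is constant on it.

\begin{lemma}\label{l:class}
For every level face $T$ there is a face $C_B(T)$ such that, for all faces $F$,
\[
\Top(F)=T\iff T\subseteq F\subseteq C_B(T).
\]
If $T\not\subseteq B$, then $C_B(T)\neq T$. Every convex subgraph containing $T$ and $B$ contains $C_B(T)$.
\end{lemma}

\begin{proof}
Fix $v\in T$ and take $u$ as in Lemma~\ref{l:count}. Let $S_0$ be the set of neighbors of $v$ in $T$, and $D$ the set of neighbors $s$ of $v$ with $f(s)<f(v)$. The set $D$ is finite because it lies in $\bigcup_{b\in B}[v,b]$, and it is nonempty if $v\notin B$. For $s\in S_0\cup D$, the hyperplane $J$ of $vs$ satisfies $B\not\subseteq v_J$, since otherwise $f(s)>f(v)$. So Proposition~\ref{p:span} allows us to set $C_B(T)=F(v,S_0\cup D)$, and the last two assertions follow.

Let $F$ be a face containing $v$, and $S$ the set of neighbors of $v$ in $F$. By Lemma~\ref{l:top}, $v\in\Top(F)$ if and only if $f\le f(v)$ on $S$. In that case $\Top(F)=F(v,\{s\in S:f(s)=f(v)\})$. Thus $\Top(F)=T$ if and only if $S_0\subseteq S\subseteq S_0\cup D$. By Proposition~\ref{p:span}, this means $T\subseteq F\subseteq C_B(T)$.
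\end{proof}

\section{Collapses and cubulations}

In this section we prove that $X(G)$ collapses equivariantly to the barycenter of any face, and deduce Theorems~\ref{t:cat0} and~\ref{t:fixed}.

\subsection{Equivariant collapses}

Let $\Gamma$ act admissibly on a simplicial complex $K$, and let $K_0\subset K_1$ be invariant subcomplexes. We say that $K_1$ is an \emph{elementary $\Gamma$-expansion} of $K_0$ if it is obtained by adding the orbits of two new simplices $\tau\subset\sigma$ with the same stabilizer, where $\tau$ is a facet of $\sigma$ and all other facets of $\sigma$ lie in $K_0$. We say that $K$ is \emph{$\Gamma$-collapsible} if it is obtained from a $\Gamma$-fixed vertex by a well-ordered sequence of elementary $\Gamma$-expansions, with unions at limit steps. We record three observations.

\begin{itemize}
\item[(C1)] A cone with a $\Gamma$-fixed apex $p$ is $\Gamma$-collapsible. Indeed, add the pairs $\tau\subset p*\tau$ by increasing dimension.
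\item[(C2)] Suppose that $K_0$ is obtained from $K_1$ by deleting an orbit $\Gamma x$ of pairwise non-adjacent vertices, and that the link of $x$ in $K_1$ is $\Gamma_x$-collapsible. Then $K_1$ is obtained from $K_0$ by elementary $\Gamma$-expansions. Indeed, if the link is built from a vertex $p$ using pairs $\tau\subset\sigma$, add first $x\subset x*p$ and then the pairs $x*\tau\subset x*\sigma$.
\item[(C3)] If $K$ is $\Gamma$-collapsible, its fixed point set $K^\Gamma$ is contractible. Indeed, in each pair, $\tau$ is fixed if and only if $\sigma$ is. So $K^\Gamma$ is built from a vertex by ordinary elementary expansions.
\end{itemize}

Let $B$ be a face. A set $\cF$ of faces is \emph{$B$-saturated} if it contains $B$, is closed under taking subfaces, and contains $C_B(T)$ for each level face $T\in\cF$. By Lemma~\ref{l:class}, the faces lying in a convex subgraph that contains $B$ form a $B$-saturated set.

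\begin{proposition}\label{p:collapse}
If $\cF$ is $B$-saturated and $\Gamma\le\Aut(G)$ preserves $B$ and $\cF$, then $\Delta(\cF)$ is $\Gamma$-collapsible.
\end{proposition}

\begin{proof}
We use induction on $n(\cF)=\sup\{|F|:F\in\cF\}\in\mathbb N\cup\{\infty\}$. The faces of $B$ span a cone with apex $B$, which is $\Gamma$-collapsible by (C1). By Lemma~\ref{l:class}, the other members of $\cF$ are partitioned into the \emph{classes} $\{F:T\subseteq F\subseteq C_B(T)\}$, where $T\in\cF$ is level and $T\not\subseteq B$.

Give the faces with top $T$ the weight $(f(T),|T|)$, and order weights lexicographically. If $F'\subseteq F$, then either $f(\Top(F'))<f(\Top(F))$ or $\Top(F')\subseteq\Top(F)$. Therefore
\begin{equation}\label{e:weight}
\text{if $F'\subseteq F$, then $F'$ has smaller weight than $F$ or the same top as $F$.}
\end{equation}
We add the orbits of classes in a well-order of non-decreasing weight. Consider the moment at which the orbit of the class of $T$ is to be added, and put $C=C_B(T)\ne T$. We add its faces one orbit at a time, by decreasing size, and check the hypothesis of (C2). Faces in one orbit have equal size, so they are non-adjacent in $\Delta(\cF)$.

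The face $C$ comes first. By \eqref{e:weight}, its link is $\Delta(\cF')$, where $\cF'$ is the set of faces of $C$ that do not contain $T$. Let $B'=\Bot(C)$. Since $f$ is not constant on $C$, we have $B'\in\cF'$. By Lemma~\ref{l:top}, a face of $C$ has the same top with respect to $B$ and to $B'$. If $T'\in\cF'$ is level, then $C_{B'}(T')\subseteq C$ by Lemma~\ref{l:class}. The top of $C_{B'}(T')$ is $T'\neq T$, so it does not contain $T$. Thus $\cF'$ is $B'$-saturated. The stabilizer $\Gamma_C$ preserves $B'$ and $\cF'$, and $n(\cF')<|C|\le n(\cF)$. By induction the link is $\Gamma_C$-collapsible.

When another face $F$ of the class is added, \eqref{e:weight} shows that every face already present and comparable with $F$ is contained in $C$. So the link of $F$ is a cone with apex $C$. As $\Gamma_F$ stabilizes $C=C_B(\Top(F))$, the link is $\Gamma_F$-collapsible by (C1).
\end{proof}

\subsection{Proof of Theorem~\ref{t:cat0}}

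The next lemma attaches a collar along a subcomplex that need not be convex, without changing the existing cubes.

\begin{lemma}\label{l:collar}
Let $U$ be a CAT(0) cube complex and $A$ a finite subcomplex. The space obtained by gluing $A\times[0,1]$ to $U$ along $A\times\{0\}$ has the structure of a CAT(0) cube complex that contains $U$ as a subcomplex. In it, $A\times\{1\}$ is a finite subcomplex, and so is $A'\times[0,1]$ for every subcomplex $A'\subseteq A$.
\end{lemma}

\begin{proof}
Let $\cQ$ be the set of all cubes of $A$, vertices included. In the CAT(0) cube complex $U\times[0,1]^{\cQ}$, consider the subcomplex
\[
U^+=\{(y,t):\ \supp(t)\text{ is a chain of cubes, each of which contains }y\}.
\]
The empty chain is allowed, so $U^+$ contains $U=U\times\{0\}$, and it deformation retracts onto $U$ by scaling $t$.

Consider finitely many edges at a vertex $(y,t)$ which pairwise span squares of $U^+$. Those parallel to $U$ determine a cube $P$ of $U$ at $y$. Let $\Sigma\subseteq\cQ$ consist of $\supp(t)$ and of the coordinate directions of the other edges. Any two members of $\Sigma$ are nested. Each of them contains $y$ and all edges of $P$ at $y$, and hence contains $P$. So the cube spanned by our edges lies in $U^+$. Thus links are flag and $U^+$ is CAT(0).

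Let $M=\{(y,t)\in U^+:y\in A\}$, so that $U^+=U\cup M$ and $U\cap M=A$. It remains to identify $M$ with $A\times[0,1]$. Denote by $b_Q$ the center of a cube $Q$. For $t\ne0$ supported on a chain, put
\[
r=\max_Q t_Q,\qquad z=\sum_Q t_Qb_Q\Big/\sum_Q t_Q,
\]
the combination being taken in the largest cube of the chain. By barycentric subdivision of $A$, the map $t\mapsto(r,z)$ is a bijection onto $(0,1]\times A$. Define a continuous map $h:M\to A\times[0,1]$ by
\[
h(y,t)=\Big(\big(1-\tfrac r2\big)y+\tfrac r2z,\ r\Big),\qquad h(y,0)=(y,0).
\]
Fix $r>0$ and a cube $Q=[-1,1]^m$ of $A$. For $z\in Q$, the condition $(y,t)\in M$ says that $y\in Q$ and that $y_i=\operatorname{sign}z_i$ whenever $z_i\neq0$. In other words, each pair $(y_i,z_i)$ lies on the polygonal arc with successive vertices $(-1,-1)$, $(-1,0)$, $(1,0)$, $(1,1)$. Along this arc, $(1-\frac r2)y_i+\frac r2z_i$ increases strictly from $-1$ to $1$. Hence for each $w\in Q$ the point $(w,r)$ has exactly one preimage with $z\in Q$, and $w$ and $z$ lie in the same open face of $Q$. It follows that $h$ is bijective, and so it is a homeomorphism by compactness.

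The preimage of $A\times\{1\}$ is given by $\max_Qt_Q=1$. The preimage of $A'\times[0,1]$ is given by the conditions that $y\in A'$ and that all cubes of $\supp(t)$ lie in $A'$. Both are subcomplexes.
\end{proof}

\begin{proposition}\label{p:cubulate}
A $\Gamma$-collapsible simplicial complex has the structure of a CAT(0) cube complex on which $\Gamma$ acts by cubical automorphisms and in which every simplex is a finite subcomplex.
\end{proposition}

\begin{proof}
We extend the cubical structure along the sequence of expansions, never modifying the cubes already built. Simple connectivity and the flag condition pass to increasing unions, so it suffices to treat one elementary $\Gamma$-expansion, given by $\tau\subset\sigma$.

Let $A$ be the union of the facets of $\sigma$ other than $\tau$. It is a ball with boundary $\partial\tau$, and both $A$ and $\partial\tau$ are already finite cubical subcomplexes. Choose a homeomorphism $A\times[0,1]\to\sigma$ that is the identity on $A\times\{0\}$ and sends $(\partial\tau\times[0,1])\cup(A\times\{1\})$ onto $\tau$. Lemma~\ref{l:collar} extends the cubical structure over $\sigma$, with $\tau$ a subcomplex. Transport this extension to the simplices $g\sigma$, $g\in\Gamma$. This is consistent, because $\Gamma_\tau=\Gamma_\sigma$ fixes $\sigma$ pointwise and distinct translates of $\sigma$ meet only in the old complex. The collar in Lemma~\ref{l:collar} depends only on $A$, so adding the translates one by one shows that the result is CAT(0).
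\end{proof}

If $\Gamma$ fixes a point of $X(G)$, it stabilizes a face $B$. The set of all faces is $B$-saturated, so Propositions~\ref{p:collapse} and~\ref{p:cubulate} apply to the barycentric subdivision of $X(G)$. This proves Theorem~\ref{t:cat0}, its first assertion being the case $\Gamma=1$. \qed

\subsection{Proof of Theorem~\ref{t:fixed}}

The first assertion follows from Proposition~\ref{p:collapse} and (C3). Now let $O$ be a finite orbit of vertices, and let $W$ be the set of vertices $x$ such that $x_J$ meets $O$ for every hyperplane $J$. By (M1), $W$ is finite and convex, and it is $\Gamma$-invariant. Let $\cF$ be the set of faces in $W$. By solvability there is a series $\Gamma_0\lhd\Gamma_1\lhd\cdots\lhd\Gamma_m=\Gamma$ with cyclic quotients, where $\Gamma_0$ acts trivially on $W$.

Suppose that $\Gamma_j$ stabilizes a face $B\in\cF$, which is true for $j=0$. Since $\cF$ is $B$-saturated, the finite complex $\Delta(\cF)^{\Gamma_j}$ is contractible. By the Lefschetz fixed point theorem, a generator of $\Gamma_{j+1}/\Gamma_j$ fixes a point of it. So $\Gamma_{j+1}$ stabilizes a face in $\cF$, and by induction so does $\Gamma$. \qed

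\medskip
Under the hypotheses of Corollary~\ref{c:EG}, stabilizers of faces are finite, and every finite subgroup has a contractible fixed point set by Theorem~\ref{t:fixed}. This is the definition of a classifying space for proper actions.

\section{A complex without invariant CAT(0) metrics}

The graph of Theorem~\ref{t:counter} will be the 1-skeleton of the universal cover of a finite complex $Z$. We describe $Z$ in Subsection~\ref{s:construction} and study its metrics in Subsection~\ref{s:proofcounter}.

\subsection{The construction}\label{s:construction}

\begin{lemma}\label{l:amalgam}
Let $G$ be obtained by gluing bipartite mediangle graphs $G_1,G_2$ along a subgraph $G_0$ that is gated in both. Then $G$ is a bipartite mediangle graph, $G_1$ and $G_2$ are gated in $G$, and every face of $G$ lies in one of them.
\end{lemma}

\begin{proof}
The graph $G$ is bipartite. For a vertex of $G_2$, its gate in $G_0$ is also its gate in $G_1$, and symmetrically. An antipodal subgraph $F$ that misses $G_0$ lies in one $G_i$. The same holds if $F$ contains a vertex $x\in G_0$, because $F=[x,\bar x]$. This applies in particular to convex even cycles.

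Let $x,y$ be neighbors of $z$ in $[z,u]$. If $x,y,z$ lie in one $G_i$, we apply the Cycle Condition there, to the gate of $u$. Otherwise $z\in G_0$, and we may assume that $u\in G_1$ and $y\notin G_1$. Then $z=\gate_{G_1}(y)\in[y,u]$, which is impossible.

Finally, let convex cycles $C_1\subseteq G_1$ and $C_2\subseteq G_2$ share two edges. Their intersection is convex, so they share two consecutive edges, which lie in $G_0$. By (M2), $C_1\subseteq G_0\subseteq G_2$, and hence $C_1=C_2$.
\end{proof}

Let $Y$ be the disc formed by the following square and two hexagons, whose vertices are subsets of $\{1,\dots,5\}$:
\[
P_1=(\varnothing,1,12,2),\qquad P_2=(\varnothing,2,24,234,34,3),\qquad P_3=(\varnothing,3,35,135,15,1).
\]
We call $o=\varnothing$ the \emph{center} of $Y$ and put $a_i=\{i\}$ for $i=1,2,3$, with indices taken modulo 3. Thus $P_i$ contains the edges $oa_i$ and $oa_{i+1}$, and it has $n_i$ sides, where $n_1=4$ and $n_2=n_3=6$.

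\begin{lemma}\label{l:Y}
The 1-skeleton of $Y$ is a bipartite mediangle graph whose cell complex is $Y$.
\end{lemma}

\begin{proof}
Two vertices that are not on a common polygon intersect in $\varnothing$ or in some $a_i$, and both are joined to this intersection by paths that are monotone for inclusion. So the graph is isometric in the 5-cube. The three polygons are gated, the gate maps being the intersections with $12$, $234$, and $135$. Hence the Cycle Condition holds for two edges of one polygon. The other pairs of adjacent edges leave $a_1$, $a_2$, $a_3$ by adding the elements $\{2,5\}$, $\{1,4\}$, $\{4,5\}$, respectively. No vertex contains any of these three sets, so for these pairs the Cycle Condition is vacuous.

A cycle other than the $P_i$ either has a chord or is the boundary of $Y$, and it is not convex. So two convex cycles share at most one edge. There is no 3-regular subgraph, so the faces are the vertices, the edges, and the $P_i$.
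\end{proof}

Let $\Phi$ be the free group on $s,t$, let $T$ be its 4-regular Cayley tree, and let $R=\Phi\backslash T$ be the bouquet of two loops. Let $\Phi$ act on the filled polygon $P_i$ so that $s$ is a rotation by one step and $t$ is the identity. The finite complex $Z$ is obtained from $Y$ by three attachments for each $i=1,2,3$.
\begin{enumerate}
\item Let $M_i=\Phi\backslash(P_i\times T)$, for the diagonal action. Glue $M_i$ to $Y$ along $P_i=P_i\times\{1\}$.
\item Let $V_i\subset M_i$ be the image of the trees $\{x\}\times T$, where $x$ runs over the vertices of $P_i$. It is a cycle with a loop at each vertex. Glue $V_i\times R$ to $M_i$ along $V_i$.
\item Let $W_i$ be a circle made of two edges. Glue $W_i\times R$ to $Y$ by identifying one edge of $W_i$ with $oa_i$.
\end{enumerate}
In the last two steps, $V_i$ and $W_i$ are identified with their copies over the vertex of $R$. Let $X$ be the universal cover of $Z$, let $G$ be its 1-skeleton, and let $\Pi=\pi_1(Z)$.

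All gluing maps are $\pi_1$-injective. Therefore $X$ is a tree of spaces whose pieces are copies of $Y$, of the \emph{blocks} $P_i\times T$, of $T\times T$, and of $\R\times T$. The 1-skeleta of the product pieces are Coxeter graphs, so they are mediangle, and their faces are the products of faces of the factors. The pieces are glued along polygons, along factors of products, and along edges, all of which are gated in the pieces concerned. Attaching the pieces one at a time and using Lemmas~\ref{l:amalgam} and~\ref{l:Y}, we write $G$ as an increasing union of convex bipartite mediangle subgraphs. Hence $G$ is a bipartite mediangle graph and $X=X(G)$. Its degrees are bounded because $Z$ is finite, and Theorem~\ref{t:counter}(i) holds.

\subsection{Proof of Theorem~\ref{t:counter}}\label{s:proofcounter}

Suppose that a finite index subgroup $\Gamma\le\Pi$ preserves a CAT(0) metric $\rho$ that induces the topology of $X$. From now on, geodesics, convexity, and angles refer to $\rho$. By cocompactness, $(X,\rho)$ is proper, its faces have bounded diameter, and $\Gamma$ acts by semisimple isometries.

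\begin{claim}\label{cl:convex}
If $V$ is one of the $V_i$ or $W_i$, then every component $\widetilde V$ of its preimage in $X$ is convex. In particular, all lifts of the edges $oa_i$ are geodesics.
\end{claim}

\begin{proof}
Let $\ell$ be a line in the tree $\widetilde V$ which is the axis of an element of $\pi_1(V)$, and let $m\subset T$ be the axis of $s$ or of $t$. A subgroup $\Lambda\cong\mathbb Z^2$ of $\Gamma$ acts cocompactly on the plane $E=\ell\times m\subset\widetilde V\times T$. By the Flat Torus Theorem \cite[II.7.1]{BH}, $\Lambda$ also acts cocompactly on a convex Euclidean plane $E'\subset X$. The inclusions of the tori $\Lambda\backslash E$ and $\Lambda\backslash E'$ in $X_\Lambda=\Lambda\backslash X$ are homotopy equivalences.

Let $p$ be an interior point of a square of $\Lambda\backslash E$. This square is a neighborhood of $p$ in $X_\Lambda$, so the map $H_2(X_\Lambda)\to H_2(X_\Lambda,X_\Lambda\setminus\{p\})$ is nonzero. It follows that $p\in\Lambda\backslash E'$. As $E'$ is closed, $E\subseteq E'$. By invariance of domain, $E$ is open and closed in $E'$, so $E=E'$.

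The two choices of $m$ give convex planes that meet exactly in $\ell$. Hence $\ell$ is a geodesic line. Any two adjacent edges of $\widetilde V$ lie on such an axis, since $V$ is finite and has no leaves. Thus arcs of $\widetilde V$ are local geodesics, and therefore geodesics.
\end{proof}

Consider a block $P\times T$, where $P$ has $n$ sides. For a vertex $x$ of $P$ and a line $\ell$ of $T$, write $T_x=\{x\}\times T$ and $\ell_x=\{x\}\times\ell$. By Claim~\ref{cl:convex}, the $T_x$ are convex. For fixed $\ell$, the $\ell_x$ are geodesic lines at finite Hausdorff distance from each other. The union of all lines parallel to them is convex and splits isometrically as $Q_\ell\times\R$ \cite[II.2.14]{BH}. We call the convex sets $Q_\ell\times\{h\}$ its \emph{slices}.

\begin{claim}\label{cl:slice}
For each vertex $v$ of $\ell$, all vertices of $P\times\{v\}$ lie in one slice. Consequently, the angle $\theta(x)$ at $(x,v)$ between the geodesics to its two neighbors in $P\times\{v\}$ does not depend on the vertex $v$ of $T$, and $\sum_x\theta(x)\le(n-2)\pi$.
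\end{claim}

\begin{proof}
The function $\rho(\cdot,T_y)$ is convex and bounded on every line of $T_x$. So it is constant on $T_x$, and the same holds with $x$ and $y$ exchanged. The nearest point projections between $T_x$ and $T_y$ are therefore mutually inverse. Being non-expansive, they are isometries. They move points by a bounded amount, so they send $\ell'_x$ to $\ell'_y$ for every line $\ell'$ of $T$. Since $v$ is the intersection of two lines of $T$, the point $(x,v)$ projects to $(y,v)$. In particular $(y,v)$ is the point of $\ell_y$ nearest to $(x,v)$, so these points lie in one slice.

Any two vertices $v,w$ of $T$ lie on a line $\ell$, and a translation of $Q_\ell\times\R$ sends $(x,v)$ to $(x,w)$ for all $x$. So the angles at $v$ and at $w$ agree. Finally, cutting a geodesic $n$-gon into $n-2$ geodesic triangles shows that its angles sum to at most $(n-2)\pi$.
\end{proof}

For a lift $Y'\subset X$ of $Y$, whose vertices and polygons we name as in $Y$, put $\alpha_i(Y')=\angle_o(a_i,a_{i+1})$.

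\begin{claim}\label{cl:angle}
Every lift $Y'$ satisfies $\alpha_1(Y')+\alpha_2(Y')+\alpha_3(Y')\ge2\pi$.
\end{claim}

\begin{proof}
Six branches of the tree of spaces are attached to $Y'$. Let $X_i$ be the union of the branches attached along $P_i$ and along $oa_i$. The closed sets $X_1,X_2,X_3$ cover $X$, and $X_{i-1}\cap X_i=oa_i$.

In the block attached along $P_i$, choose a line $\ell$ through the level of $P_i$, and let $Q_i$ be the slice containing the vertices of $P_i$. By Claim~\ref{cl:convex}, $Q_i$ contains the compact set $oa_i\cup oa_{i+1}$, which contains the frontier of $X_i$. We assert that $Q_i\subseteq X_i$. A ray from $p\in Q_i$ parallel to $\ell_o$ stays at bounded distance from $\ell_o\subset X_i$, so it eventually lies in $X_i$. After its initial point it avoids $Q_i$, and hence the frontier of $X_i$. So the whole ray lies in $X_i$, which proves the assertion.

Suppose that the three angles have sum $L<2\pi$. By the triangle inequality, each is less than $\pi$. Choose any points $a_i'\neq o$ on the edges $oa_i$, and let $\gamma$ be the geodesic triangle $a'_1a'_2a'_3$. Its side from $a'_i$ to $a'_{i+1}$ lies in $Q_i\subseteq X_i$ and avoids $o$. By Urysohn's lemma, we can map $X_i\setminus\{o\}$ to the $i$th side of a fixed triangle, sending $oa_i\setminus\{o\}$ and $oa_{i+1}\setminus\{o\}$ to its two ends. Together these maps define a map $X\setminus\{o\}\to S^1$ of degree one on $\gamma$. Hence $\gamma$ is not null-homotopic in $X\setminus\{o\}$.

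On the other hand, the completed space of directions at $o$ is CAT(1) \cite[II.3.19]{BH}, and the directions of the three edges lie on a closed curve of length $L$ in it. Choose points $\xi,\eta$ dividing this curve into two arcs of length $L/2$, and let $\mu$ be the midpoint of the geodesic between them. Every point $\zeta$ of the curve satisfies $\angle(\zeta,\xi)+\angle(\zeta,\eta)<\pi$, so spherical comparison gives
\[
\cos\angle(\zeta,\mu)\ \ge\ \frac{\cos\angle(\zeta,\xi)+\cos\angle(\zeta,\eta)}{2\cos\big(\angle(\xi,\eta)/2\big)}\ >\ 0 .
\]
Approximating $\mu$, we find a point $q\neq o$ with $\angle_o(q,a_i)<\pi/2$ for all $i$. By the first variation formula \cite[II.3.6]{BH}, $\rho(q,a_i')<\rho(q,o)$ if the $a'_i$ are close enough to $o$. Then $\gamma$ lies in the open ball of radius $\rho(q,o)$ about $q$. This ball is convex, hence contractible, and it avoids $o$. This is a contradiction.
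\end{proof}

It remains to average. The set $\Omega$ of $\Gamma$-orbits of lifts of $Y$ is finite, and the $\alpha_i$ are functions on $\Omega$. In a block $P_i\times T$, one lift of $Y$ is attached along $P_i\times\{g\}$ for each $g\in\Phi$, and its center is $(g\cdot o,g)$. Let $\sigma_i$ send this lift to the one attached along $P_i\times\{gs\}$. This permutation of the lifts commutes with $\Pi$, so it induces a permutation of $\Omega$. The centers of $Y',\sigma_iY',\dots,\sigma_i^{n_i-1}Y'$ project to the $n_i$ different vertices of $P_i$. By Claim~\ref{cl:slice},
\[
\sum_{k=0}^{n_i-1}\alpha_i(\sigma_i^kY')\le(n_i-2)\pi .
\]
So the mean of $\alpha_i$ over $\Omega$ is at most $\pi-2\pi/n_i$, and the mean of $\alpha_1+\alpha_2+\alpha_3$ is at most
\[
\frac\pi2+\frac{2\pi}3+\frac{2\pi}3=\frac{11\pi}6<2\pi .
\]
This contradicts Claim~\ref{cl:angle} and proves Theorem~\ref{t:counter}. \qed

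\section{Final remarks}\label{s:final}

The complex $X(G)$ always has a CAT(0) metric, but in general it has none that is preserved by its symmetries. Three related problems remain open.

The first concerns the solvability assumption in Theorem~\ref{t:fixed}. Let $G$ be finite. By Theorem~\ref{t:cat0} and the existence of circumcenters, a group of automorphisms preserves a CAT(0) metric on $X(G)$ if and only if it stabilizes a face. So for finite graphs, the fixed cell problem of \cite{CGK,Ge1} for group actions asks whether an example as in Theorem~\ref{t:counter} must be infinite.

\begin{question}{\sf (Non-solvable groups)}
Does the complex of every finite mediangle graph $G$ have an $\Aut(G)$-invariant CAT(0) metric?
\end{question}

Next, Theorem~\ref{t:counter} rules out any canonical way of realizing the cells as convex polytopes of a CAT(0) complex, whatever the answer to the polytopality problem \cite[Question 5]{CGK}. Its proof uses the group, so it does not rule out a realization that depends on choices.

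\begin{question}{\sf (Convex faces)}
Does $X(G)$ always have a CAT(0) metric in which all faces are convex?
\end{question}

Finally, Theorem~\ref{t:counter} concerns the space $X(G)$ and does not prevent $\Pi$ from acting on other CAT(0) spaces.

\begin{question}{\sf (CAT(0) groups)}
Is every group that acts properly and cocompactly on a locally finite mediangle graph a CAT(0) group?
\end{question}

\end{document}
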